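\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\BB}{\mathbb B_+^K}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hub}{\mathfrak h}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hu}{\widehat u}
\newcommand{\hS}{\widehat\Sigma_n}
\newcommand{\be}{\mathbf e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Exact Rates of Kullback--Leibler Aggregation\\ for the Maximum Likelihood Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximum likelihood estimator over the mixtures of $K$ known densities whose ratios are bounded by $V$, in a possibly misspecified model. Dalalyan and Sebbar proved a sharp oracle inequality for its Kullback--Leibler loss that is optimal up to logarithmic factors when $V$ is fixed. We remove these factors, make the confidence term additive, and lower the powers of $V$ in the two remainder terms from $V^3$ and $V^6$ to $V^{1/2}$ and $V$. For $V\lesssim K$, matching lower bounds show that the new remainder is the worst-case risk of the estimator up to absolute constants, jointly in the sample size, $K$, $V$, the compatibility constant and the departure from sparsity. For $2K\le V$ and $K\le n$, the worst-case excess risk is of order $(K/n)\log(V/K)$. The compatibility condition is necessary for maximum likelihood, but a two-stage estimator attains the minimax rate of nearly sparse aggregation without it.
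\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent with common law $P$ and density $f^*$ with respect to a measure $\nu$ on $\mathcal X$. We are given $K\ge2$ densities satisfying
\begin{equation}\label{bdd}
0<m\le f_j(x)\le M\quad\text{for all }x\in\mathcal X,\ j\in[K],\qquad V=M/m.
\end{equation}
Only the ratios matter here: if $f_j\le Vf_k$ for all $j,k$, then \eqref{bdd} holds after taking $(\max_jf_j)\,d\nu$ as reference measure. For $v\in\RR^K$ put $f_v=\sum_jv_jf_j$, and let $\BB$ be the probability simplex. The maximum likelihood estimator (MLE) is any measurable choice of
\[
\hpi\in\arg\max_{\pi\in\BB}\sum_{i=1}^n\log f_\pi(X_i).
\]
It solves a convex program and has no tuning parameter. We compare $\KL(f^*\|f_{\hpi})$ with the loss of mixtures that put all but a mass $\gamma$ of their weight on a small set $J$. The paper makes three contributions.
\begin{itemize}
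\item[(a)] We prove oracle inequalities for the MLE with leading constant one, with no superfluous logarithm and with the correct dependence on $V$.
\item[(b)] We prove matching lower bounds for the MLE. They show in particular that neither the compatibility constant nor $V$ can be dropped from the fast rate.
\item[(c)] We find the minimax rate of nearly sparse aggregation over all dictionaries satisfying \eqref{bdd}, including its dependence on $V$. This measures what is lost by using the MLE.
\end{itemize}

\subsection{Related work}

Early risk bounds for likelihood methods over mixtures are in \cite{Li,RPM}. Our starting point is the following result, whose notation is explained in Section~\ref{notation}.

\begin{theorem}[Dalalyan and Sebbar \cite{DS}, Theorem 2.1]
If $K\ge4$ and $\delta<1/2$, then with probability at least $1-\delta$, for all $\pi\in\BB$ and $J\subset[K]$,
\begin{equation}\label{old}
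\KL(f^*\|f_{\hpi})\le\KL(f^*\|f_\pi)+32V^3\|\pi_{J^c}\|_1\sqrt{\frac{\log(K/\delta)}n}
+\frac{288M^2V^6|J|\log(K/\delta)}{n\,\kappa_{\hS}(J,3)}.
\end{equation}
\end{theorem}

The same paper gives versions with the population Gram matrix and in expectation. It also introduces nearly-$D$-sparse aggregation and gives a lower bound that differs from \eqref{old} by logarithmic factors when $m$ and $M$ are fixed. We know of no later improvement of \eqref{old}.

For quadratic losses, empirical risk minimization attains the exact rate of convex aggregation, as shown by Lecu\'e \cite{Lec} and Bellec \cite{Bel19} using Maurey's sampling argument \cite{Pis}. For the Lasso, the need for a compatibility condition was established in \cite{Bel18,vdG}. Sparse mixture weights under the $\ell_1$ loss are studied in \cite{BBSW}.

For the Kullback--Leibler loss, Compton, Lugosi, Mourtada, Qian and Zhivotovskiy \cite{CLMQZ} obtain the optimal rate $(K+\log K\log(1/\delta))/n$ for arbitrary dictionaries when $K\le n$ and $f^*$ is a mixture. They treat misspecification at the cost of additional logarithms. Their optimal estimator is built from covering sets and is not the MLE. Their rate does not reflect sparsity or a bound on $V$. For model selection, a deviation term of order $\log(eV)\log(1/\delta)/n$ is attained by the sequential method of \cite{HZC}.

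The difficulty for the MLE is that $-\log$ is unbounded, and its Lipschitz constant and curvature vary by powers of $V$. We replace it by a combination of exponentials that depends on $x$. Each exponential is then written \emph{exactly} as an average over a lattice of small entropy, by combining Maurey's idea with the Poisson product estimator of Monte Carlo simulation (see \cite{BPRF}). We also use PAC-Bayesian smoothing as in \cite{Cat,AC}, and a margin argument as in \cite{SFBL}.

\subsection{Additional notation}\label{notation}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ is equality up to such constants. We write $P_n$ for the empirical measure and $\be_j$ for the basis vectors. The vector $v_J$ is $v$ with the coordinates outside $J$ set to zero.

Fix any bounded function $f_0$. Let $\Sigma$ and $\hS$ be the Gram matrices of $(f_j-f_0)_{j\in[K]}$ in $L^2(P)$ and $L^2(P_n)$. As in \cite{DS}, the compatibility constants of a matrix $A$ are
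\[
\kappa_A(J,3)=\inf_{\|v_{J^c}\|_1<3\|v_J\|_1}\frac{9|J|\,v^\top Av}{(3\|v_J\|_1-\|v_{J^c}\|_1)^2},\qquad
\bar\kappa_A(J,1)=\inf_{\|v_{J^c}\|_1<\|v_J\|_1}\frac{|J|\,v^\top Av}{\|v_J\|_1^2}.
\]
We define the \emph{effective sparsity} of $J$ by
\[
s_A(J)=V\max\Big\{1,\frac{M^2|J|}{\kappa_A(J,3)}\Big\},\qquad s_A(\varnothing)=V.
\]
Testing with $v=\be_j-\be_k$ shows that $s_A(J)\asymp VM^2|J|/\kappa_A(J,3)$ for $J\neq\varnothing$ and $A\in\{\Sigma,\hS\}$. Set
\[
H(d)=d\log(e+K/d),\quad H(0)=0,\qquad r_\delta=\frac{\log(eV)\log(1/\delta)}n .
\]
The function $H$ is increasing, and
\begin{equation}\label{scal}
H(td)\le tH(d)\quad(t\ge1),\qquad H(td)\le2\sqrt t\,H(d)\quad(t\le1).
\end{equation}
For $\gamma\in[0,1]$, let $d_\gamma\ge0$ solve $d_\gamma H(d_\gamma)=nV\gamma^2$. For $\gamma>0$,
\begin{equation}\label{dgamma}
\frac{H(d_\gamma)}n=\frac{V\gamma^2}{d_\gamma}\asymp\gamma\sqrt{\frac Vn\log\Big(e+\frac K{\gamma\sqrt{nV}}\Big)}.
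\end{equation}
Indeed, $L=\log(e+K/d_\gamma)$ and $L_0=\log(e+K/(\gamma\sqrt{nV}))$ satisfy $L_0\le L\le L_0+\frac12\log L$. We assume $\KL(f^*\|f_1)<\infty$, since otherwise every mixture has infinite loss.

\subsection{Agenda}

Section~\ref{main} states the oracle inequalities and Section~\ref{disc} examines their optimality. Section~\ref{concl} lists what remains open. The upper bounds are proved in Section~\ref{proofs} and the lower bounds in Section~\ref{lower}.

\section{Oracle inequalities in deviation and in expectation}\label{main}

\begin{theorem}\label{T1}
Assume \eqref{bdd} and let $\delta\in(0,1/2]$. With probability at least $1-\delta$, the following holds for all $\pi\in\BB$, $J\subset[K]$ and $A\in\{\Sigma,\hS\}$. With $\gamma=\|\pi_{J^c}\|_1$ and $s=s_A(J)$,
\begin{equation}\label{new}
\KL(f^*\|f_{\hpi})\le\KL(f^*\|f_\pi)+C\bigg\{\gamma\sqrt{\frac Vn\log\Big(e+\frac K{\gamma\sqrt{nV}}\Big)}+\frac sn\log\Big(e+\frac Ks\Big)+r_\delta\bigg\}.
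\end{equation}
If $\gamma=0$, the first term in braces is zero and $\bar\kappa_A(J,1)$ may replace $\kappa_A(J,3)$ in $s$.
\end{theorem}

Compared with \eqref{old}, the factors $V^3$ and $V^6$ become $V^{1/2}$ and $V$. Both occurrences of $\log K$ are localized, and $\log(1/\delta)$ no longer multiplies the complexity terms. The next result needs no compatibility condition and depends on $V$ only through logarithms.

\begin{theorem}\label{T2}
Assume \eqref{bdd} and let $\delta\in(0,1/2]$. With probability at least $1-\delta$,
\begin{equation}\label{small}
\KL(f^*\|f_{\hpi})\le\min_{\pi\in\BB}\KL(f^*\|f_\pi)+C\Big\{\frac Kn\log\Big(e+\frac VK\Big)+r_\delta\Big\}.
\end{equation}
\end{theorem}

In both theorems, $\log(eV)/n$ is at most a constant times the other terms in braces. Integrating over $\delta$ therefore gives the following.

\begin{theorem}[Bounds in expectation]\label{T3}
Inequality \eqref{new} with $A=\Sigma$ and inequality \eqref{small} hold for $\Ex[\KL(f^*\|f_{\hpi})]$, without the term $r_\delta$.
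\end{theorem}

For convex aggregation, take $J=\varnothing$. If $V\le K$ and $H(V)\le n$, then $d_1\ge V$, and the expected excess risk is at most
\[
C\min\bigg\{\frac Kn,\ \sqrt{\frac Vn\log\Big(e+\frac K{\sqrt{nV}}\Big)}\bigg\}.
\]

Now suppose that $m$, $M$ and a positive lower bound on the spectrum of $\Sigma$ are fixed. Then $s\lesssim D$ whenever $|J|\le D$. For $K\ge\sqrt n$, Theorem~\ref{T3} has exactly the order of the lower bound in \cite[Theorem 3.1]{DS}, which closes the logarithmic gap left there. For smaller $K$ that lower bound has to be capped at $K/n$, as Theorem~\ref{T3} shows. We do not use it below.

\section{Discussion of the conditions and extensions}\label{disc}

\subsection{Lower bounds for the maximum likelihood estimator}

Fix $n,K,V$. Let $\mathcal R_{\rm ML}(s,\gamma)$ be the supremum of $\Ex[\KL(f^*\|f_{\hpi})]-\KL(f^*\|f_\pi)$ over all dictionaries satisfying \eqref{bdd}, all $f^*$ and $f_0$, and all $(\pi,J)$ with $s_\Sigma(J)\le s$ and $\|\pi_{J^c}\|_1\le\gamma$.

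\begin{theorem}\label{T4}
There is an absolute constant $C_0$ such that, if $V\ge4$, $\min(K,s)\ge C_0V$ and $n\ge C_0H(V)$, then for all $\gamma\in[0,1]$,
\[
\mathcal R_{\rm ML}(s,\gamma)\asymp\frac1nH\big(\min\{s\vee d_\gamma,\ d_1,\ K\}\big).
\]
\end{theorem}

The three entries of the minimum come from \eqref{new}, from \eqref{new} with $J=\varnothing$, and from \eqref{small}. So the best of these bounds cannot be improved in any parameter. The condition on $n$ says, up to constants, that the rate of convex aggregation is below one.

For $\gamma=0$, the lower bound is attained with $f^*$ equal to an element of the dictionary. Without compatibility, the MLE can thus be as slow at a vertex as it is for convex aggregation. Even with $\kappa_\Sigma\asymp M^2$, its risk at a vertex can be of order $(V/n)\log(K/V)$.

\subsection{Large density ratios and small confidence levels}

The two logarithms of $V$ in Theorem~\ref{T2} are also necessary.

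\begin{proposition}\label{P1}
{\rm(i)} If $2\le K\le n$ and $V\ge2K$, there are a dictionary satisfying \eqref{bdd} and a mixture $f^*$ such that $\Ex[\KL(f^*\|f_{\hpi})]\ge c(K/n)\log(V/K)$.

{\rm(ii)} If $K=2$, $V\ge2$ and $e^{-n}\le\delta\le1/2$, there is a dictionary satisfying \eqref{bdd} such that, for $f^*=f_1$, we have $\KL(f^*\|f_{\hpi})\ge cr_\delta$ with probability at least $\delta$.
\end{proposition}

Thus the MLE has the rate $K/n$ as long as $V=O(K)$, and not beyond. In the well-specified case, that rate remains attainable for every $V$ by the estimator of \cite{CLMQZ}.

\subsection{Nearly-$D$-sparse aggregation without compatibility}

For $D\in[K]$, let $\Pi(\gamma,D)$ be the set of $\pi\in\BB$ such that $\|\pi_{J^c}\|_1\le\gamma$ for some $|J|\le D$. Put
\[
\mathcal R(\gamma,D)=\sup_{f_1,\dots,f_K}\ \inf_{\widehat f}\ \sup_{f^*}\Big\{\Ex[\KL(f^*\|\widehat f)]-\inf_{\pi\in\Pi(\gamma,D)}\KL(f^*\|f_\pi)\Big\},
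\]
where the dictionary ranges over those satisfying \eqref{bdd}.

\begin{theorem}\label{T5}
Let $V\le K$ and $n\ge2$. There is an estimator $\widetilde f$, depending only on the data and the dictionary, such that for all $\pi$, $J$ and $d\ge\max\{1,|J|,V\|\pi_{J^c}\|_1\}$,
\begin{equation}\label{two}
\Ex[\KL(f^*\|\widetilde f)]\le\KL(f^*\|f_\pi)+\frac{V\|\pi_{J^c}\|_1^2}d+\frac{CH(d)}n.
\end{equation}
If moreover $V\ge4$ and $V\log(e+K)\le n$, then $\widetilde f$ attains, for all $\gamma$ and $D$, the rate
\[
\mathcal R(\gamma,D)\asymp\frac1nH\big(\min\{D\vee d_\gamma,\ d_1,\ K\}\big).
\]
\end{theorem}

The rates of Theorems~\ref{T4} and~\ref{T5} differ only in that the MLE pays for the effective sparsity $s$ instead of $D$. The estimator $\widetilde f$ aggregates the MLEs of all sub-dictionaries, in the spirit of \cite{Lou,Tsy}, and takes exponential time.

\section{Conclusion}\label{concl}

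The upper bounds for the MLE hold for all $n$, $K$ and $V$, with absolute constants that we have not computed. They are shown to be of exact order for nearly sparse aggregation when $V\lesssim K$ and the rate is bounded, and for convex aggregation when $V\ge2K$ and $K\le n$. We do not determine the exact order for sparse comparators when $V\gg K$, nor for $K>n$ when the risk is unbounded.

\section{Proofs of the upper bounds}\label{proofs}

\subsection{Notation and the key inequality}

Let $\pi^*$ minimize $\KL(f^*\|f_\pi)$ over $\BB$. Put
\[
g_j=f_j/f_{\pi^*},\quad g=(g_j)_{j\in[K]},\quad u_\pi=g^\top\pi=1+g^\top(\pi-\pi^*),\quad\hu=u_{\hpi}.
\]
The first-order conditions for $\pi^*$ and $\hpi$ give
\begin{equation}\label{kkt}
Pg_j\le1\quad(j\in[K]),\qquad P_n(u_\pi/\hu)\le1\quad(\pi\in\BB).
\end{equation}
In particular $P_n(1/\hu)\le1$. With $\varphi(u)=u-1-\log u$, the excess risk is a sum of two nonnegative terms:
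\begin{equation}\label{risk}
R(\pi):=\KL(f^*\|f_\pi)-\KL(f^*\|f_{\pi^*})=P(1-u_\pi)+P\varphi(u_\pi).
\end{equation}

Let $\Lambda=\{2,4,8,\dots\}\cap[2,2\log V]$, which may be empty. For $\lambda\in\Lambda$ set
\[
S_\lambda=\{x:\min_jg_j(x)\le e^{-\lambda/2}\},\qquad\delta_\lambda=\frac{\delta\lambda}{8\log V}.
\]
Summing geometric series gives
\begin{equation}\label{deltas}
\sum_{\lambda\in\Lambda}\delta_\lambda\le\frac\delta2,\qquad\frac1n\sum_{\lambda\in\Lambda}\lambda\log\frac1{\delta_\lambda}\le Cr_\delta.
\end{equation}
Where some mixture can be small, no component can be large:
\begin{equation}\label{level}
\{u_\pi\le e^{-\lambda/2}\}\subset S_\lambda,\qquad \max_jg_j\le Ve^{-\lambda/2}\ \text{ on }S_\lambda.
\end{equation}

Let $\hub$ be the Huber function, equal to $y^2$ for $|y|\le1$ and to $2|y|-1$ otherwise. Let
\[
\Delta(u)=\frac{\min\{(u-1)^2,1\}}{\min\{u,1\}},\qquad E_\lambda(u)=\frac{e^{-\lambda(u-1)}-1}\lambda.
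\]
We use three elementary facts:
\begin{align}
E_{1/2}(u)+u-1&\asymp\hub(u-1)&&(u\ge0),\label{E1}\\
\varphi(u)&\le C\hub(u-1)+\sum_{\lambda\in\Lambda}\lambda\one\{u\le e^{-\lambda/2}\}&&(u\ge1/V),\label{E2}\\
E_{1/2}(u)&\le1/u-1-c\Delta(u)&&(u>0).\label{E3}
\end{align}
The first follows by examining $u\to1$ and $u\to\infty$. So does the second when $u>1/e$; otherwise choose $\lambda\in\Lambda$ with $e^{-\lambda}<u\le e^{-\lambda/2}$. For the third, $1/u\ge e^{1-u}$ gives $1/u-1-E_{1/2}(u)\ge(1-e^{(1-u)/2})^2$, and the left side is at least $1/(2u)$ for $u\le1/5$.

The following inequality is proved in Section~\ref{aux}. The three terms on its left are nonnegative.

\begin{proposition}\label{key}
Let $\delta\in(0,1/2]$. With probability at least $1-\delta$, for all real $d\ge V$,
\[
R(\hpi)+P_n\Delta(\hu)+\{1-P_n(1/\hu)\}\le C\Big\{\frac{H(d)}n+\frac{V\|\hpi-\pi^*\|_1^2}d+r_\delta\Big\}.
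\]
\end{proposition}

It suffices to prove each theorem with probability $1-C\delta$, because $\delta$ can then be rescaled.

\subsection{Proof of Theorem \ref{T1}}

Write $\|v\|_A^2=v^\top Av$. When the entries of $v$ sum to zero, $\|v\|_\Sigma^2=Pf_v^2$ and $\|v\|_{\hS}^2=P_nf_v^2$.

\emph{Step 1: quadratic forms.} Strong convexity of $-\log$ on $(0,M]$ and \eqref{risk} give $\|\pi'-\pi^*\|_\Sigma^2\le2M^2R(\pi')$ for $\pi'\in\BB$.

For an integer $T\ge1$, there are at most $\binom{2K+T-1}T\le e^{3H(T)}$ averages $w$ of $T$ vectors $\pm\be_j$. By \eqref{single} and a union bound, with probability $1-\delta$, for all $T$ and all such $w$,
\[
P_nf_w^2\le2Pf_w^2+M^2\{4H(T)+\log(1/\delta)\}/n.
\]
A vector $v$ with $\|v\|_1=1$ is the mean of a random $w$ obtained from $T$ independent draws, and then $\Ex Pf_w^2\le Pf_v^2+M^2/T$. Apply Jensen's inequality and homogeneity, with $T=\lceil d\rceil$. For both matrices $A$, all $\pi'\in\BB$ and all $d\ge1$, we obtain
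\begin{equation}\label{quad}
\|\pi'-\pi^*\|_A^2\le CM^2\Big\{R(\pi')+\frac{\|\pi'-\pi^*\|_1^2}d+\frac{H(d)}n+r_\delta\Big\}.
\end{equation}

\emph{Step 2: compatibility.} Fix $\pi,J,A$ with $s<\infty$. For $\pi'\in\BB$, the vector $v=\pi'-\pi$ satisfies $\|v_{J^c}\|_1\le\|v_J\|_1+2\gamma$. By the definition of $\kappa_A$,
\[
3\|v_J\|_1-\|v_{J^c}\|_1\le3\sqrt{s/(VM^2)}\,\|v\|_A.
\]
Together these give
\begin{equation}\label{cone}
\|\pi'-\pi\|_1\le4\gamma+3\sqrt{s/(VM^2)}\,\|\pi'-\pi\|_A.
\end{equation}
This is trivial for $J=\varnothing$. If $\gamma=0$, it also holds with $\bar\kappa_A(J,1)$ in $s$, since then $\|v_{J^c}\|_1\le\|v_J\|_1$.

\emph{Step 3: conclusion.} Let $\rho_0^2=\|\hpi-\pi^*\|_1^2+\|\pi-\pi^*\|_1^2$. Use \eqref{cone} for $\pi'=\hpi$ and $\pi'=\pi^*$, then the triangle inequality and \eqref{quad}:
\[
V\rho_0^2\le CV\gamma^2+C's\{R(\hpi)+R(\pi)+\rho_0^2/d+H(d)/n+r_\delta\}.
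\]
If $d\ge2C's$, the term in $\rho_0^2$ on the right is absorbed by the left side. For $d\ge\max(2C',1)s$, Proposition~\ref{key} then yields
\[
R(\hpi)\le\frac{C''s}d\{R(\hpi)+R(\pi)\}+C\Big\{\frac{H(d)}n+\frac{V\gamma^2}d+r_\delta\Big\}.
\]
Take $d=2\max(C',C'',1)(s\vee d_\gamma)$. The first coefficient is at most $1/2$, so \eqref{scal} and \eqref{dgamma} give
\[
R(\hpi)\le R(\pi)+C\{H(s\vee d_\gamma)/n+r_\delta\}.
\]
This implies \eqref{new}.\qed

\subsection{Proof of Theorem \ref{T2}}

Put $\Phi(w)=P\hub(g^\top w)+\|w\|_2^2/n$ for $w\in\RR^K$. For $\beta>0$, let $Z$ be an auxiliary random vector with density proportional to $e^{-\beta\Phi}$. It is symmetric and log-concave. Lemma~\ref{pert} below gives
\begin{equation}\label{Z}
\Ex\Phi(Z)\le K/\beta,\qquad\KL(Z+v\,\|\,Z)\le\beta\Phi(v).
\end{equation}
Write $\widehat v=\hpi-\pi^*$ and $r=(K+\log(1/\delta))/n$.

\emph{Step 1: the Huber loss.} Extend $E_{1/2}$ from $[0,\infty)$ to a $C^2$ function $B:\RR\to[-2,2]$ with bounded first two derivatives. Let $\varepsilon(x)=\Ex\min\{(g(x)^\top Z)^2,1\}$, so that $P\varepsilon\le K/\beta$. By symmetry of $Z$,
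\[
|\Ex B(u+g^\top Z)-B(u)|\le C\varepsilon,\qquad\Ex B(u+g^\top Z)^2\le2B(u)^2+C\varepsilon.
\]
Also $B(u)^2\le C\hub(u-1)$ for $u\ge0$.

Apply Lemma~\ref{pb} to $F_w=\frac12B(1+g^\top w)$, with $\beta=\theta^2n$. The prior is the law of $Z$ and the posterior is the law of $Z+\widehat v$. Control $P_n\varepsilon$ by \eqref{single}. With probability $1-2\delta$,
\[
(P-P_n)B(\hu)\le C\theta\,\Phi(\widehat v)+Cr/\theta^2.
\]
By \eqref{E1}, $PB(\hu)\ge P(1-\hu)+c\Phi(\widehat v)-C/n$. By \eqref{E3} and \eqref{kkt}, $P_nB(\hu)\le-cP_n\Delta(\hu)$. Choosing a small absolute constant for $\theta$ gives
\begin{equation}\label{step1}
P(1-\hu)+\Phi(\widehat v)+P_n\Delta(\hu)\le Cr.
\end{equation}
In view of \eqref{risk} and \eqref{E2}, it remains to bound $\sum_{\lambda\in\Lambda}\lambda p_\lambda$, where $p_\lambda=P(\hu\le e^{-\lambda/2})$.

\emph{Step 2: low levels.} Let $\lambda_0=\max\{16,4\log(V/K)\}$. We always have $p_\lambda\le C\Phi(\widehat v)\le Cr$. So the levels $\lambda<\lambda_0$ contribute at most $Cr\min\{\lambda_0,\log V\}$, which is within the remainder of \eqref{small}.

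\emph{Step 3: high levels.} Fix $\lambda\in\Lambda$ with $\lambda\ge\lambda_0$. Put $\tau=\lambda^{-2}$ and $W=Ve^{-\lambda/2}$. Then $e^{-\lambda/2}\le\tau/4$ and $1\le W\le Ke^{-\lambda/4}$. By \eqref{step1},
\[
P_n(\hu\le\tau)\le C\tau r.
\]
Now take $\beta=n\tau$, and define the deterministic objects
\[
\sigma(x)=\Ex|g(x)^\top Z|,\qquad U=\{\sigma\le\tau^3\},\qquad U'=S_\lambda\setminus U.
\]
Jensen's inequality gives $P\hub(\sigma)\le K/(n\tau)$, hence $P(U')\le K/(n\tau^7)$. We treat $U$ and $U'$ with different perturbations. Write $\ell_\lambda=\log(1/\delta_\lambda)/n$.

On $U$, let $\varepsilon'(x)=\one_U(x)\Pb(|g(x)^\top Z|>\tau/4)$. Borell's inequality gives $\varepsilon'\le C\sigma^4\tau^{-4}\one_U\le C\tau^2\hub(\sigma)$, so $P\varepsilon'\le C\tau K/n$. The average of $F_w=\one_U\one\{1+g^\top w\le\tau/2\}$ over $w=Z+\widehat v$ lies between $\one_U\one\{\hu\le\tau/4\}-\varepsilon'$ and $\one\{\hu\le\tau\}+\varepsilon'$. By \eqref{unit}, \eqref{single} and \eqref{Z}, outside an event of probability $2\delta_\lambda$,
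\[
P(\hu\le\tau/4,\,U)\le2P_n(\hu\le\tau)+C\{\tau K/n+\tau\Phi(\widehat v)+\ell_\lambda\}.
\]

On $U'$, let $w$ be the average of $T=\lceil W\tau^{-9}\rceil$ independent basis vectors drawn according to $\hpi$. By \eqref{level}, $u_w$ has mean $\hu$ and variance at most $W\hu/T$ on $U'$. The probability that $u_w\le\tau/2$ is at least $1/2$ where $\hu\le\tau/4$, by Markov's inequality. It is at most $4\tau^8$ where $\hu>\tau$, by Chebyshev's inequality.

There are at most $e^{2H(T)}$ possible values of $w$. Since $T\le2\lambda^{18}e^{-\lambda/4}K$, \eqref{scal} gives $H(T)\le C\tau K$. Apply \eqref{unit} to $\one_{U'}\one\{u_w\le\tau/2\}$ with the uniform prior, and \eqref{single} to $\one_{U'}$. Outside an event of probability $2\delta_\lambda$,
\[
P(\hu\le\tau/4,\,U')\le4P_n(\hu\le\tau)+C\{\tau^8P(U')+\tau K/n+\ell_\lambda\}.
\]

By \eqref{level}, the two bounds add up to $p_\lambda\le C(r/\lambda^2+\ell_\lambda)$. By \eqref{deltas}, the high levels contribute at most $C(r+r_\delta)$.\qed

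\subsection{Proof of the upper bounds in Theorem \ref{T5}}

Use half of the sample to compute the MLE over each nonempty sub-dictionary $S$. Use the other half to aggregate these estimators by the progressive mixture rule (Appendix~\ref{app}), with prior weights proportional to $2^{-|S|}/\binom K{|S|}$. Since $V\le K$, Theorem~\ref{T3} bounds the expected excess risk on $S$ by $CH(|S|)/n$. Hence
\begin{equation}\label{sparse}
\Ex[\KL(f^*\|\widetilde f)]\le\KL(f^*\|f_{\pi'})+CH(\|\pi'\|_0)/n\qquad\text{for all }\pi'\in\BB.
\end{equation}

It remains to sparsify $\pi$ when $\gamma=\|\pi_{J^c}\|_1>0$. Write $\pi=\pi^\gamma$, where $\pi^t=(1-t)w^0+tw$ with $w=\pi_{J^c}/\gamma$ and $w^0\in\BB$. Let $t$ minimize $R(\pi^t)$ on $[\gamma,2\gamma\wedge1]$. Put
\[
Q=P(f_w/f_{\pi^t})=1-(1-t)\,\partial_tR(\pi^t).
\]
If $Q>1$, the derivative is negative and $t=2\gamma$. By convexity, in all cases
\[
R(\pi^t)\le R(\pi)-\gamma(Q-1)_+ .
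\]

Obtain $\pi'$ from $\pi^t$ by replacing $w$ with the average of $T=\lceil4d\rceil$ independent basis vectors drawn according to $w$. Then $\|\pi'\|_0\le6d$. At each $x$, the ratio $Y=f_{\pi'}/f_{\pi^t}$ has mean one and is at least $a=\min_jf_j/f_{\pi^t}$. Its variance is at most $t^2Va\,f_w/(Tf_{\pi^t})$. Since $-\log Y\le1-Y+(Y-1)^2/a$ and $V\gamma\le d$,
\[
\Ex R(\pi')\le R(\pi^t)+QV\gamma^2/d\le R(\pi)+V\gamma^2/d.
\]
Together with \eqref{sparse}, this proves \eqref{two}.

If $V\log(e+K)\le n$, any $d\ge1\vee d_\gamma$ satisfies $d^2\log(e+K)\ge nV\gamma^2$, so $d\ge V\gamma$. Also $d_1\ge V$. Apply \eqref{two} with $d=D\vee d_\gamma$, with $(J,d)=(\varnothing,d_1)$ and with $(J,d)=([K],K)$. This gives the upper bound on $\mathcal R(\gamma,D)$.\qed

\subsection{Auxiliary results}\label{aux}

For $\lambda>0$ and $u\ge0$, put
\[
\psi_\lambda(u)=e^{-\lambda u}-e^{-\lambda},\qquad\chi_\lambda(u)=\psi_\lambda(u)+\lambda e^{-\lambda}(u-1)\ge0.
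\]
Both vanish at $u=1$. Moreover $(\psi_\lambda^2)'=2e^{-\lambda u}\chi_\lambda'$, and $\chi_\lambda'$ has the sign of $u-1$. Therefore $\psi_\lambda^2\le2\chi_\lambda$.

\begin{lemma}[Poisson representation]\label{poi}
Let $\lambda\ge1/2$ and $\rho>0$. Let $h:\mathcal X\to[0,1]$ be such that $\max_jg_j\le W$ on $\{h>0\}$, and let $d\ge2\lambda^2W\rho$. With probability at least $1-\delta$, for all $\pi\in\BB$ with $\|\pi-\pi^*\|_1\le\rho$,
\[
(P-P_n)[h\psi_\lambda(u_\pi)]\le\frac12P[h\chi_\lambda(u_\pi)]+\frac{\lambda^2W\rho^2}d+\frac{12H(d)+4\log(1/\delta)}n.
\]
\end{lemma}

\begin{proof}
Let $\eta=\rho/d$. For $\omega\in\mathbb Z^K$ define
\[
F_\omega=he^{-\lambda}\Big\{\prod_{j=1}^K\big(1-\lambda\eta\operatorname{sign}(\omega_j)g_j\big)^{|\omega_j|}-1\Big\}.
\]
Since $\lambda\eta W\le1$, the factors are nonnegative on $\{h>0\}$, so $F_\omega\ge-1$.

Given $v=\pi-\pi^*$, let $q$ be the law of $(\operatorname{sign}(v_j)N_j)_j$, where the $N_j$ are independent Poisson variables with means $|v_j|/\eta$. The Poisson generating function gives
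\[
\int F_\omega\,dq=h\psi_\lambda(u_\pi),\qquad\operatorname{Var}_q(F_\omega)=h^2e^{-2\lambda u_\pi}(e^Q-1),\qquad Q=\lambda^2\eta\sum_j|v_j|g_j^2.
\]
On $\{h>0\}$ we have $Q\le\lambda^2\eta W\sum_j|v_j|g_j\le1+u_\pi$. So the variance is at most $hQe^{Q-2\lambda u_\pi}\le ehQ$. By \eqref{kkt}, $P[hQ]\le\lambda^2W\rho^2/d$.

As prior $\mu$, take independent symmetric coordinates with $\mu(|\omega_j|=k)=(1-t)t^k$ for $k\ge0$, where $t=d/(K+d)$. Since $\sum_j\Ex N_j\le d$,
\[
\KL(q\|\mu)\le-\int\log\mu(\omega)\,dq\le K\log(1+d/K)+d\log(2+2K/d)\le3H(d).
\]
Apply Lemma~\ref{pb} with $\theta=1/4$, and use $\psi_\lambda^2\le2\chi_\lambda$.
\end{proof}

We now build the surrogate loss. Let $c_0$ be a small absolute constant. For $\lambda\in\Lambda$, put $\alpha_\lambda=c_0\lambda$ and $h_\lambda=\one_{S_\lambda}$. Put also
\[
\alpha_{1/2}=2\sqrt e,\qquad h_{1/2}=1-c_0\sum_{\lambda\in\Lambda}\lambda^2e^{-\lambda}h_\lambda\in[1/2,1].
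\]
With sums over $\Lambda\cup\{1/2\}$, define
\[
F(x,u)=\sum_\lambda\alpha_\lambda h_\lambda(x)\psi_\lambda(u),\qquad G(x,u)=\sum_\lambda\alpha_\lambda h_\lambda(x)\chi_\lambda(u).
\]
The choice of $h_{1/2}$ ensures that $F=1-u+G$.

\begin{lemma}\label{sur}
If $c_0$ is small enough, then for all $x$ and all $u\ge\min_jg_j(x)$,
\[
F(x,u)\le1/u-1-c\Delta(u),\qquad G(x,u)\ge c\varphi(u).
\]
\end{lemma}

\begin{proof}
We have $F=E_{1/2}+c_0\sum_{\lambda\in\Lambda}h_\lambda\lambda^2e^{-\lambda}(E_\lambda-E_{1/2})$. By \eqref{E3}, the first claim follows if
\[
\sum_{\lambda\in\Lambda}\lambda^2e^{-\lambda}(E_\lambda-E_{1/2})_+\le C\Delta.
\]
For $u\le1/2$, the sum is at most $\sum_\lambda\lambda e^{-\lambda u}\le2\int_0^\infty e^{-tu}dt\le8\Delta(u)$. For $u\ge1/2$, Taylor's formula gives
\[
E_\lambda-E_{1/2}\le E_\lambda+u-1\le\lambda e^{\lambda/2}(u-1)^2/2,
\]
and $E_\lambda-E_{1/2}\le2$ when $u\ge1$. So each term is at most $\lambda^3e^{-\lambda/2}\Delta(u)$, which is summable.

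For the second claim, suppose $u\le e^{-\lambda/2}$ with $\lambda\in\Lambda$. Then $x\in S_\lambda$, $\lambda u\le1$ and $y=\lambda(1-u)\ge1$. Thus
\[
\chi_\lambda(u)=e^{-\lambda u}\{1-(1+y)e^{-y}\}\ge e^{-1}(1-2/e).
\]
Since $\alpha_{1/2}\chi_{1/2}(u)=E_{1/2}(u)+u-1$, the claim follows from \eqref{E1} and \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
First fix $d\ge V$ and $\rho\in(0,2]$. Apply Lemma~\ref{poi} to $h_{1/2}$ with parameters $(W,d,\delta)$ equal to $(V,d,\delta/2)$. For $\lambda\in\Lambda$, apply it to $h_\lambda$ with parameters
\[
\big(Ve^{-\lambda/2},\ 4\lambda^2e^{-\lambda/4}d,\ \delta_\lambda\big),
\]
which is allowed by \eqref{level}. Multiply by $\alpha_\lambda$ and add. By \eqref{scal} and \eqref{deltas}, the remainders sum to at most
\[
\mathcal E=C\{H(d)/n+V\rho^2/d+r_\delta\}.
\]
So, with probability $1-\delta$, all $\pi$ with $\|\pi-\pi^*\|_1\le\rho$ satisfy
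\[
P_nF(\cdot,u_\pi)\ge P(1-u_\pi)+\tfrac12PG(\cdot,u_\pi)-\mathcal E.
\]
Lemma~\ref{sur} and \eqref{risk} turn this into
\begin{equation}\label{fixed}
cR(\pi)+cP_n\Delta(u_\pi)+1-P_n(1/u_\pi)\le\mathcal E.
\end{equation}

Now take a union bound over $d=2^iV$ and $\rho_k=\min\{2,2^kd/\sqrt{nV}\}$ for $i,k\ge0$, at levels $\delta2^{-i-k-2}$. As $\log(eV)\le V$, this adds at most $C4^kd/n$ to $\mathcal E$. Given $d$, use \eqref{fixed} for $\pi=\hpi$ with the least $k$ such that $\rho_k\ge\|\hpi-\pi^*\|_1$. Then
\[
\frac{V\rho_k^2}d\le\frac{4^kd}n\le\frac dn+\frac{4V\|\hpi-\pi^*\|_1^2}d.
\]
This proves the claim for $d=2^iV$. Any other $d\ge V$ is within a factor two of such a value.
\end{proof}

\begin{lemma}\label{pert}
The inequalities \eqref{Z} hold for all $v\in\RR^K$.
\end{lemma}

\begin{proof}
The function $\Phi$ is convex and $C^1$, with $\Phi(0)=0$. Hence $\Ex\Phi(Z)\le\Ex[Z^\top\nabla\Phi(Z)]=K/\beta$ by integration by parts. Next,
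\[
\hub(y+t)+\hub(y-t)-2\hub(y)=2\int(|t|-|z|)_+\one\{|y+z|\le1\}\,dz
\]
is largest at $y=0$, where it equals $2\hub(t)$. By symmetry of $Z$,
\[
\KL(Z+v\,\|\,Z)=\frac\beta2\Ex[\Phi(Z+v)+\Phi(Z-v)-2\Phi(Z)]\le\beta\Phi(v).\qedhere
\]
\end{proof}

\section{Proofs of the lower bounds}\label{lower}

Let $V\ge4$, $p=2/V$ and $\alpha\in(0,1/2]$. Take for $\mathcal X$ the disjoint union of $\{-1,1\}$ and $\{0,1\}^{\{2,\dots,K\}}$. Let $P_0$ give mass $1/2$ to each part, uniformly on the first and with independent Bernoulli$(p)$ coordinates on the second.

On the first part, set $\zeta(x)=x$, $Y_j=0$ and $f_1=1/2$. On the second, set $\zeta=0$, $Y_j(x)=x_j/p-1$ and $f_1=p$. With $d\nu=dP_0/f_1$, the functions
\[
f_1\quad\text{and}\quad f_j=f_1\,(1+\alpha\zeta+Y_j/2),\quad j\ge2,
\]
are densities satisfying \eqref{bdd} with $M=1$ and $m=1/V$.

Take $f_0=f_2$. If $f^*$ is any mixture, the first part has probability $1/2$ and contributes $\alpha^2v_1^2/8$ to $v^\top\Sigma v$. Hence
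\begin{equation}\label{s1}
s_\Sigma(\{1\})\le8V/\alpha^2.
\end{equation}

For an integer $1\le d\le(K-1)/2$, choose $d$ disjoint blocks of $N=\lfloor(K-1)/d\rfloor\ge2$ indices in $\{2,\dots,K\}$. Put $\ell=\log N$, so that $d\ell\le H(d)\le3d\ell$. For $t\in[0,1]$ and a choice $\omega=(\omega_1,\dots,\omega_d)$ of one index per block, let
\[
\pi^\omega=(1-t)\be_1+\frac td\sum_{l=1}^d\be_{\omega_l},\qquad
\frac{f_{\pi^\omega}}{f_1}=1+ty_\omega,\qquad y_\omega=\alpha\zeta+\frac1{2d}\sum_{l=1}^dY_{\omega_l}.
\]
Every mixture satisfies $f_\pi/f_1\ge1/2$.

\subsection{Lower bound for all estimators}

\begin{proposition}\label{L1}
Let $\alpha=1/2$, $d\le d_\gamma$ and $V\ell\le n$. There is $t\le\gamma$ such that every estimator has risk at least $cH(d)/n$ at some $f^*=f_{\pi^\omega}$.
\end{proposition}

\begin{proof}
Take $t^2=c_1d^2\ell/(nV)$ with $c_1\le1$ small. Then $t\le\gamma$ and $tV\le d$. Let $u=1+ty_\omega$ and $u'=1+ty_{\omega'}$, where $\omega$ and $\omega'$ differ in $k\ge1$ blocks. As $V/8\le P_0Y_j^2\le V/4$,
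\[
I:=P_0(u-u')^2=2k\Big(\frac t{2d}\Big)^2P_0Y_2^2\asymp\frac{c_1k\ell}n.
\]
Since $u'\ge1/2$, we have $\KL(f_{\pi^\omega}\|f_{\pi^{\omega'}})\le2I\le Cc_1d\ell/n$. By independence and $Y_j\le1/p$,
\[
P_0[(u-u')^2(u+u')]=2I+2k\Big(\frac t{2d}\Big)^3P_0Y_2^3\le3I.
\]
The Cauchy--Schwarz inequality then gives
\[
P_0(\sqrt u-\sqrt{u'})^2\ge P_0\frac{(u-u')^2}{2(u+u')}\ge\frac I6.
\]

A Hamming ball of radius $d/4$ has at most $e^{0.57d}(N-1)^{d/4}$ points. A greedy packing therefore yields at least $e^{d\ell/6}$ choices $\omega$ that differ pairwise in at least $d/4$ blocks. Their squared Hellinger distances are at least $cc_1d\ell/n$. For small $c_1$, Birg\'e's inequality shows that every test between them errs with probability at least $0.15$ under one of them. The result follows because $\KL(f\|f')\ge\int(\sqrt f-\sqrt{f'})^2d\nu$.
\end{proof}

\subsection{Lower bound for the MLE at a vertex}

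\begin{proposition}\label{L2}
There is an absolute constant $C_1\ge32$ with the following property. If $C_1V\le d\le d_1$, $\alpha^2=8V/d$ and $f^*=f_1$, then $\KL(f^*\|f_{\hpi})\ge cH(d)/n$ with probability at least $1/2$.
\end{proposition}

\begin{proof}
We may take $\pi^*=\be_1$. The assumptions give $d^2\ell\le nV$, hence $d\ell\le n$ and $n/V\ge C_1^2\ell$. The constants $c,C$ below do not depend on $C_1$ once it is large.

\emph{Step 1: a direction of large score.} Condition on which observations fall in the second part. Their number $n'$ is at least $n/4$ with probability at least $0.95$, and we assume this. The numbers $B_j$ of ones in coordinate $j$ are independent binomial variables with mean $b=n'p\ge C_1^2\ell/2$. Within a block,
\begin{equation}\label{binom}
\Ex\max_j(B_j-b)\ge c\sqrt{b\ell},\qquad\Ex\max_j(B_j-b)^2\le Cb\ell.
\end{equation}
The second bound follows from Bernstein's inequality. For the first, split the trials into $\lceil\ell\rceil$ nearly equal groups. By the Berry--Esseen theorem, each group exceeds its mean by $c\sqrt{b/\ell}$ with probability at least $1/e$. So $\Pb(B_j\ge b+c\sqrt{b\ell})\ge1/(eN)$. For a fixed $j_0$ in the block, the nonnegative variable $\max_jB_j-B_{j_0}$ thus exceeds $c\sqrt{b\ell}$ with probability bounded below. Its expectation is the one in \eqref{binom}.

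Let $\omega_l$ be the first maximizer of $B_j$ in block $l$, and write $y=y_\omega$. The variables $\xi_l=P_nY_{\omega_l}=(B_{\omega_l}-b)/(np)$ are independent, with
\[
\Ex\xi_l\ge c\sqrt{V\ell/n},\qquad\Ex\xi_l^2\le CV\ell/n.
\]
Hence $P_ny$ has mean at least $c\sqrt{V\ell/n}$ and variance at most $CV\ell/(nd)$.

Given all the counts, the coordinates are independent and each is exchangeable over the $n'$ observations. So, for $l\ne l'$, the conditional mean of $P_n(Y_{\omega_l}Y_{\omega_{l'}})$ is $(n/n')\xi_l\xi_{l'}$. Also $P_nY_{\omega_l}^2\le(\xi_l+1)/p+1$. Therefore
\[
\Ex P_ny^2\le\alpha^2+CV/d+CV\ell/n\le CV/d.
\]
Put $t=d\sqrt{\ell/(nV)}\le1$ and $r=d\ell/n$. Since $d\ge C_1$ is large, the inequalities of Chebyshev and Markov show that, with unconditional probability at least $3/4$,
\[
tP_ny\ge cr,\qquad t^2P_ny^2\le Cr.
\]

\emph{Step 2: the MLE must move.} Use \eqref{kkt} with $\pi=\pi^\omega$, and note that $(1-1/u)^2\le2\Delta(u)$ for $u\ge1/2$. This gives
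\[
cr\le tP_ny\le1-P_n(1/\hu)+tP_n[y(1-1/\hu)]\le1-P_n(1/\hu)+C\sqrt{rP_n\Delta(\hu)}.
\]
So the left side of Proposition~\ref{key} is at least $cr$. Apply that proposition with $\delta=1/4$ and with $\varepsilon d$ in place of $d$, where $1/C_1\le\varepsilon\le1$. With probability at least $1/2$,
\[
cr\le C\Big\{\sqrt\varepsilon\,r+\frac{V\|\hpi-\be_1\|_1^2}{\varepsilon d}+\frac r{C_1}\Big\}.
\]
Choose $\varepsilon$ small and then $C_1$ large. We get $V\|\hpi-\be_1\|_1^2/d\ge cr$. Finally, keeping only the first part of $\mathcal X$ in \eqref{risk},
\[
\KL(f^*\|f_{\hpi})\ge-\tfrac14\log\{1-\alpha^2(1-\hpi_1)^2\}\ge\frac{V\|\hpi-\be_1\|_1^2}{2d}\ge cr.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T4} and of the lower bound in Theorem \ref{T5}}

For Theorem~\ref{T4}, let $d^*=\min\{s\vee d_\gamma,d_1,K\}$ and $C_0=64C_1^2$. The condition on $n$ and \eqref{scal} give $d_1\ge8C_1V$, so $d^*\ge8C_1V$. The upper bound follows from Theorem~\ref{T3} and \eqref{dgamma}.

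For the lower bound, take $d=\lfloor d^*/4\rfloor$. Then $C_1V\le d\le d_1\wedge(K-1)/2$, $H(d)\asymp H(d^*)$ and $V\ell\le n$. If $d\le s$, apply Proposition~\ref{L2}; here $s_\Sigma(\{1\})\le d\le s$ by \eqref{s1}. Otherwise $d\le d_\gamma$, and we apply Proposition~\ref{L1}; here $s_\Sigma(\{1\})\le32V\le s$.

For Theorem~\ref{T5}, let $d^*=\min\{D\vee d_\gamma,d_1,K\}$ and $d=1\vee\lfloor d^*/4\rfloor$. Again $d\le d_1\wedge(K-1)/2$, $H(d)\asymp H(d^*)$ and $V\ell\le n$. If $d\le d_\gamma$, Proposition~\ref{L1} applies, since $\pi^\omega\in\Pi(\gamma,1)$. Otherwise $d\le D$, and we use Proposition~\ref{L1} with $\gamma=1$. Each $f_{\pi^\omega}$ is then a mixture of $d$ elements of the dictionary $\{(1-t)f_1+tf_j\}_{j\in[K]}$, which also satisfies \eqref{bdd}.\qed

\subsection{Proof of Proposition \ref{P1}}

In both examples the components are distributions on a finite set with ratios at most $V$. Taking their pointwise maximum as $\nu$ ensures \eqref{bdd}.

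(i) Let $\varepsilon=K/V\le1/2$. On $\{0,\dots,K\}$, component $j$ gives mass $1-K/n$ to $0$ and mass $(K/n)\{(1-\varepsilon)\one_{i=j}+\varepsilon/K\}$ to each $i\ge1$. Let $f^*$ be the uniform mixture, so that each $i\ge1$ has probability $1/n$.

Suppose that $i\ge1$ is not observed but some other $i'\ge1$ is. Moving weight from $i$ to $i'$ increases the likelihood, so $\hpi_i=0$ and $\hu(i)=\varepsilon$. This event has probability at least $(1-1/n)^n-(1-2/n)^n\ge1/4-e^{-2}$. By \eqref{risk}, the risk is at least $c(K/n)\varphi(\varepsilon)\ge c(K/n)\log(V/K)$.

(ii) Let the components be Bernoulli$(p)$ and Bernoulli$(p/V)$, with $p=\log(1/\delta)/(2n)\le1/2$. With probability $(1-p)^n\ge\delta$, all observations are zero. The MLE is then $f_2$, and its loss is at least $p\varphi(1/V)\ge cr_\delta$.\qed

\appendix
\section{Concentration inequalities and other standard tools}\label{app}

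\begin{lemma}[PAC-Bayesian inequality, cf.\ \cite{Cat}]\label{pb}
Let $(F_\omega)$ be a jointly measurable family of bounded functions with $F_\omega\ge-1$. Let $\mu$ be a prior and $\theta\in(0,1]$. With probability at least $1-\delta$, for all probability measures $q$ for which the integrals are finite,
\[
\int(P-P_n)F_\omega\,dq\le\theta\int PF_\omega^2\,dq+\frac{\KL(q\|\mu)+\log(1/\delta)}{n\theta}.
\]
\end{lemma}

\begin{proof}
Since $e^{-y}\le1-y+y^2$ for $y\ge-1$, the variable $\exp\{n\theta(P-P_n)F_\omega-n\theta^2PF_\omega^2\}$ has mean at most one. Integrate over $\mu$, then apply Markov's inequality and the Donsker--Varadhan formula.
\end{proof}

For functions with values in $[0,1]$, take $\theta=1/2$, or take $\theta=1$ and the single function $-F$. Each of the following then holds with probability at least $1-\delta$:
\begin{align}
\int PF_\omega\,dq&\le2\int P_nF_\omega\,dq+\frac{4\{\KL(q\|\mu)+\log(1/\delta)\}}n\quad\text{for all }q,\label{unit}\\
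P_nF&\le2PF+\frac{\log(1/\delta)}n.\label{single}
\end{align}

We also use three published results.
\begin{itemize}
\item \emph{Borell's inequality} \cite{Bor}. If $Z$ is a symmetric log-concave vector and $a\in\RR^K$, then $\Ex(a^\top Z)^4\le C(\Ex|a^\top Z|)^4$.
\item \emph{Birg\'e's inequality} \cite[Corollary 2.18]{Mas}. For $L\ge2$ laws $Q_i$ and disjoint events $A_i$, we have $\min_iQ_i(A_i)\le\max\{0.85,\ \max_i\KL(Q_i\|Q_1)/\log L\}$.
\item \emph{The progressive mixture rule} \cite{Cat,Yang}. Given densities $p_S$, prior probabilities $w_S$ and $n$ observations, it returns $\widetilde f$ with $\Ex[\KL(f^*\|\widetilde f)]\le\min_S\{\KL(f^*\|p_S)+\log(1/w_S)/(n+1)\}$.
\end{itemize}

\end{document}
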